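\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{A Symplectic Proof of the Type I Bound for Collapsing
K\"ahler--Ricci Flows on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu--Zhang and Cifarelli--Conlon--Hallgren--Zhang showed that a
K\"ahler--Ricci flow on a compact surface whose volume tends to zero in
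finite time obeys a Type I curvature bound. We give a short proof which
uses a single blow-up and no classification of tangent flows. If the
bound failed, a shell in a nontrivial quotient $\C^2/\Gamma$ would embed
symplectically near one fiber of the collapsing map. Pseudoholomorphic
spheres show that there is no such embedding.
\end{abstract}

\tableofcontents

\section{Introduction}

Starting from a compact connected K\"ahler surface $(M,\omega_0)$,
Hamilton's Ricci flow takes the form
\[
 \frac{\partial}{\partial t}\omega(t)=-\Ric(\omega(t)),
 \qquad \omega(0)=\omega_0 .
\]
We are interested in solutions which become singular at a time
$T<\infty$. The singularity has Type I when
\begin{equation}\label{eq:typeI}
 \sup_{M\times[0,T)}(T-t)\,|\Rm(\omega(t))|_{\omega(t)}<\infty .
\end{equation}
Under this bound, parabolic blow-ups at a singular point subconverge
smoothly to nonflat shrinking solitons \cite{Nab10,EMT11}.

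It was conjectured that \eqref{eq:typeI} always holds on surfaces. This
has now been established, in three separate cases.

(1) Extinction. Here $M$ is a del Pezzo surface and
$[\omega_0]=2\pi Tc_1(M)$. The bound follows from the convergence of the
normalized flow \cite{Tia90,WZ04,TZ07,DS20}.

(2) Noncollapsing. When the volume has a positive limit, the bound is
due to Conlon--Hallgren--Ma \cite{CHM25}.

(3) Collapsing onto a curve. The regular fibers were treated in
\cite{XZ26a,JS26a}. The global bound was obtained independently by
Xu--Zhang \cite{XZ26b} and Cifarelli--Conlon--Hallgren--Zhang
\cite{CCHZ26}.

We give a new proof in case (3), and hence of the main theorem of
\cite{XZ26b}. As in that paper, case (1) is taken from the literature.

\begin{theorem}\label{main}
Let $(M,\omega(t))_{t\in[0,T)}$, $T<\infty$, be a K\"ahler--Ricci flow on
a compact K\"ahler surface such that $\Vol(M,\omega(t))\to0$ as
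$t\nearrow T$. Then \eqref{eq:typeI} holds.
\end{theorem}

Both earlier proofs begin by determining the tangent flows at time $T$.
This requires a Fano fibration structure on orbifold shrinkers
\cite{SZ24,HZ26}, a curvature bound for such shrinkers \cite{CHM25}, and
the classification of smooth K\"ahler--Ricci shrinker surfaces
\cite{BCCD24,LW26}. A second blow-up argument then leads from the tangent
flows to \eqref{eq:typeI}. We use none of these three results, and we
take no limit at the Type I scale. Regular and singular fibers are
handled together, so the estimates of \cite{XZ26a,JS26a} are not needed.
Nor do we use the Type I bound for the scalar curvature proved since by
Jian--Song \cite{JS26b}. Like the earlier proofs, ours relies on Bamler's
compactness theory. The one additional tool is the textbook theory of
pseudoholomorphic spheres in four-manifolds.

\paragraph{Outline of the proof.}
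Section 3 does not involve the flow. It shows that for $\Gamma\ne1$ no
shell $\{a<|z|<b\}/\Gamma$ embeds symplectically in a neighborhood of a
fiber, whatever the K\"ahler form on $M$. Given such a shell, we replace
its inside by the minimal resolution of $\C^2/\Gamma$. The new symplectic
manifold is covered by pseudoholomorphic fibers, one of which contains
all the exceptional curves. Counting its components contradicts the
identity $c_1^2=2\chi+3\sigma$.

In Section 4 we suppose that \eqref{eq:typeI} fails. Monotonicity of the
entropy then gives a nontrivial orbifold shrinker as a limit at scales
far below the Type I scale. By Section 3 the limit is smooth. Its
K\"ahler form is exact, because $c_1(M)$ is integral. Two integrations by
parts show that an exact shrinker is Euclidean space, which is a
contradiction.

\paragraph{Sources of the ideas.}
Steps 1 and 3 in the proof of Proposition \ref{prop:shell} follow
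\cite[Lemmas 3.4 and 3.6]{XZ26b}. The final count is a form of the trace
computation introduced in \cite[Section 5]{CHM25} and used in
\cite[Section 3.3]{XZ26b} and \cite[Section 4]{CCHZ26}. Symplectic
fillings of the links also appear in \cite{CHM25,CCHZ26}. The new point
is to make the count on a symplectic surgery of one time slice, instead
of on a resolution of a tangent flow. The technique of inserting a
resolution and studying holomorphic curves in the result is well known in
symplectic topology; see \cite{Kho13,ES20,AH25}. The use of integrality
against a shrinker below the Type I scale comes from \cite{BCCD24} and
\cite[Proposition 4.2]{XZ26b}. Lemma \ref{lem:exact} can be read off
from the classification in \cite{LW26}; we prove it directly, by a
calculation of Duistermaat--Heckman type.

\section{Preliminaries}

We put $g(t)=2\omega(t)(\cdot,J_M\cdot)$, so that $\partial_tg=-2\Ric$
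and $g(t)$ has K\"ahler form $2\omega(t)$. On an almost complex
four-manifold, $K$ denotes the class $-c_1$.

\subsection{The collapsing fibration}

Suppose that the volume tends to zero. By \cite[Theorem 1.4]{TZ18}, either
$[\omega_0]=2\pi Tc_1(M)$, or there are a holomorphic surjection
$p:M\to\Sigma$ with connected fibers onto a compact Riemann surface and a
K\"ahler form $\omega_\Sigma$ with
\begin{equation}\label{eq:class}
 [\omega(t)]=2\pi(T-t)\,c_1(M)+p^*[\omega_\Sigma].
\end{equation}
In the first case $M$ is del Pezzo, so it carries a K\"ahler--Ricci
soliton \cite{Tia90,WZ04}. On a Fano manifold with a soliton, the
normalized flow from any initial metric converges smoothly to the soliton
modulo automorphisms \cite{DS20}. Hence $(T-t)^{-1}\omega(t)$ has bounded
curvature, which is \eqref{eq:typeI}.

From now on we assume \eqref{eq:class}. The parabolic Schwarz lemma
\cite[Lemma 3.7.3]{SW13} gives $c>0$ with
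\begin{equation}\label{eq:schwarz}
 \omega(t)\ge c\,p^*\omega_\Sigma\qquad\text{on }M\times[0,T).
\end{equation}

We recall why $p$ is a conic bundle. By \eqref{eq:class}, $K\cdot C<0$ for
each curve $C$ in a fiber. Adjunction shows that a regular fiber $F$ is a
sphere with $K\cdot F=-2$. So every fiber has at most two components,
counted with multiplicity. A double fiber $2C$ cannot occur, since
$C^2+K\cdot C=-1$ would be odd. A reduced irreducible fiber is a smooth
sphere by adjunction. For a fiber $C_1+C_2$ we have $K\cdot C_j=-1$ and
$C_j^2=-C_1\cdot C_2<0$. Adjunction then makes $C_1,C_2$ smooth spheres
of square $-1$ meeting transversely at one point.

A \emph{tube} is a set $V=p^{-1}(B)$, where $B$ is the interior of a
smoothly embedded closed disk in $\Sigma$ containing at most one critical
value. A tube deformation retracts onto a fiber, and
$(x_1C_1+x_2C_2)^2=-(x_1-x_2)^2$. Therefore
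\begin{equation}\label{eq:tube}
 H_1(V;\Z)=H_3(V;\Z)=0,\qquad b_2(V)\le2,\qquad
 x^2\le0\ \text{ for all }x\in H_2(V;\Q).
\end{equation}

\subsection{Entropy and compactness of Ricci flows}

For $0<s<t<T$, write the conjugate heat kernel measure based at $(x,t)$,
at time $t-s$, as $d\nu=(4\pi s)^{-2}e^{-f}dV_{g(t-s)}$. The pointed Nash
entropy is $\NN_{x,t}(s)=\int_Mf\,d\nu-2$. It is nonincreasing in $s$, and
there are constants $Y,\varepsilon>0$, independent of $x,t,s$, such that
\begin{gather}
 -Y\le\NN_{x,t}(s)\le0,\label{eq:entropy}\\
 \NN_{x,t}(s)\ge-\varepsilon\quad\Longrightarrow\quad
 |\Rm|(x,t)\le\varepsilon^{-2}s^{-1}.\label{eq:epsreg}
\end{gather}
The monotonicity and \eqref{eq:entropy} follow from Perelman's entropy
formula \cite[Proposition 5.2]{Bam20a}, and \eqref{eq:epsreg} is
\cite[Theorem 10.2]{Bam20a}.

\begin{theorem}[Bamler]\label{thm:bamler}
Let $x_i\in M$, $t_i\to T$ and $s_i\to0^+$. Suppose that there is a
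constant $\NN_\infty<0$ such that
$\NN_{x_i,t_i}(\lambda s_i)\to\NN_\infty$ for every $\lambda>0$. Then,
along a subsequence, there is a complete connected K\"ahler orbifold
surface $(X,g_X,J_X)$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ric+\nabla^2f=\frac12g_X$ for a smooth function $f$, and $X$
is not isometric to Euclidean $\C^2$.
\item[(b)] The singular points are isolated. Each has a nontrivial finite
isotropy group $\Gamma\subset U(2)$ acting freely on $S^3$.
\item[(c)] There are open sets $U_i$ exhausting $X_{\reg}$ and open
embeddings $\psi_i:U_i\to M$ such that
\[
 s_i^{-1}\psi_i^*g(t_i-s_i)\to g_X,\qquad \psi_i^*J_M\to J_X
 \qquad\text{in }C^\infty_{\mathrm{loc}}(X_{\reg}).
\]
\end{enumerate}
\end{theorem}

The Riemannian statement holds for all closed four-dimensional Ricci
flows; see \cite{Bam23} and
\cite[Theorems 2.5, 2.10, 2.18 and 2.46]{Bam20b}. The limit is not
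Euclidean because its Nash entropy is $\NN_\infty\neq0$. The complex
structures are parallel, so they subconverge, and their parallel limit
extends across the center of each orbifold chart; see
\cite[Theorem 2.5]{HJ23} and the proof of \cite[Theorem 2.8]{CHM25}.

\subsection{Pseudoholomorphic curves}

Let $Z$ be a closed connected symplectic four-manifold and $J$ a smooth
almost complex structure tamed by the symplectic form. By a \emph{curve}
we mean the image of a somewhere injective $J$-holomorphic map from a
closed connected Riemann surface. We need four standard facts, none of
which requires $J$ to be generic. For the first three see
\cite[Sections 2.6 and 5.3]{MS12}, and for the last see \cite{HLS97} and
\cite[Chapter 2]{Wen18}.
\begin{itemize}
\item \emph{Positivity.} Distinct curves which meet have positive
intersection number.
\item \emph{Adjunction.} The integer $q(x)=x^2+K\cdot x$ is even for all
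$x\in H_2(Z;\Z)$. A curve $D$ has $q(D)\ge-2$, with equality exactly when
$D$ is an embedded sphere.
\item \emph{Compactness.} A sequence of $J$-holomorphic spheres in a fixed
nonzero homology class subconverges to a connected union of curves. With
suitable positive multiplicities, this union represents the same class.
\item \emph{Automatic transversality.} An embedded $J$-holomorphic sphere
of square zero is a leaf of a foliation of a neighborhood by embedded
$J$-holomorphic spheres in its class.
\end{itemize}

\section{The obstruction to orbifold points}

\subsection{Pseudoholomorphic fibers}

Let $(Z,J)$ be as in Section 2.3, and let $F\subset Z$ be an embedded
$J$-holomorphic sphere with $F^2=0$. Thus $K\cdot F=-2$. A
\emph{$J$-fiber} is a cycle $\sum_{j=1}^nm_jD_j$ homologous to $F$, where
the $m_j$ are positive integers and the $D_j$ are distinct curves with
connected union. The numbers $F\cdot D_j$ are nonnegative and their
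weighted sum is $F^2=0$, so they vanish. Hence the classes $D_j$ satisfy:
\begin{enumerate}
\item[(i)] $F=\sum m_jD_j$, and $F\cdot D_j=0$ for all $j$;
\item[(ii)] $q(D_j)\ge-2$ for all $j$;
\item[(iii)] $D_i\cdot D_j\ge0$ for $i\ne j$, and the graph joining $i$ to
$j$ when $D_i\cdot D_j>0$ is connected.
\end{enumerate}
The next lemma is the usual contraction of $(-1)$-curves in a rational
fiber, carried out in homology.

\begin{lemma}\label{lem:count}
Let $D_1,\dots,D_n\in H_2(Z;\Z)$ satisfy {\rm(i)--(iii)} with positive
integers $m_j$. Then the $D_j$ are linearly independent over $\Q$. If
$n=1$, then $m_1=1$ and $q(D_1)=-2$. If $n\ge2$, then
\[
 D_j^2<0,\qquad K\cdot D_j\ge-1,\qquad
 \sum_{j=1}^nK\cdot D_j\le n-4 .
\]
\end{lemma}

\begin{proof}
Condition (i) gives Zariski's identity
\[
 \Bigl(\sum_jx_jm_jD_j\Bigr)^2
 =-\sum_{i<j}m_im_j(D_i\cdot D_j)(x_i-x_j)^2 .
\]
If $\sum x_jm_jD_j=0$, then all $x_j$ are equal by (iii). They vanish
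because $K\cdot F\ne0$.

If $n=1$, then $D_1^2=0$, and $q(D_1)=K\cdot D_1=-2/m_1$ is even. So
$m_1=1$. If $n\ge2$, then (i) and (iii) give $D_j^2<0$, and (ii) gives
$K\cdot D_j\ge-1$.

Put $G=\sum D_j$. We show by induction that $q(G)=-2$ for all $n$, and
that $K\cdot G\le n-4$ for $n\ge2$. The case $n=1$ is done, so let
$n\ge2$. A connected graph on $n$ vertices has at least $n-1$ edges, so
\begin{equation}\label{eq:qG}
 q(G)=\sum_jq(D_j)+2\sum_{i<j}D_i\cdot D_j\ge-2 .
\end{equation}
As $K\cdot F<0$, we may assume that $E=D_n$ has $K\cdot E<0$. Then
$E^2=K\cdot E=-1$ by (ii). For $j<n$ set $\mu_j=D_j\cdot E$ and
$D_j'=D_j+\mu_jE$. We have $D_j'\cdot E=0$ and
\begin{equation}\label{eq:contract}
 D_i'\cdot D_j'=D_i\cdot D_j+\mu_i\mu_j,\qquad
 q(D_j')=q(D_j)+\mu_j(\mu_j-1).
\end{equation}
Moreover $F\cdot E=0$ says that $m_n=\sum_{j<n}m_j\mu_j$, so
$F=\sum_{j<n}m_jD_j'$. Thus $D_1',\dots,D_{n-1}'$ again satisfy
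(i)--(iii).

Let $G'=\sum D_j'$ and $\mu=\sum\mu_j\ge1$. Then $G=G'-(\mu-1)E$, and
$q(G')=-2$ by induction. Hence
\[
 K\cdot G=K\cdot G'+\mu-1,\qquad q(G)=-2-(\mu-1)(\mu-2).
\]
By \eqref{eq:qG}, $\mu\le2$ and $q(G)=-2$. If $n\ge3$, we obtain
$K\cdot G\le(n-5)+1$. If $n=2$, then $q(D_1')=-2$, so
\eqref{eq:contract} and (ii) force $\mu=1$. In this case
$K\cdot G=K\cdot D_1'=-2=n-4$.
\end{proof}

The following fact is due to Gromov and McDuff \cite{Gro85,McD90}. We
include the short argument, since our $J$ will not be generic.

\begin{lemma}\label{lem:sweep}
Every point of $Z$ lies on a $J$-fiber.
\end{lemma}

\begin{proof}
Let $U$ be the union of the embedded $J$-holomorphic spheres homologous to
$F$. It is nonempty, and it is open by automatic transversality. By
compactness, each point of $\overline U$ lies on a $J$-fiber. For a point
of $\partial U=\overline U\setminus U$, Lemma \ref{lem:count} and
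adjunction show that this fiber has at least two components, all of
negative square. By positivity, a curve of negative square is determined
by its homology class, so there are only countably many such curves. Thus
$\partial U$ is covered by countably many smooth images of surfaces. By
general position, $Z\setminus\partial U$ is connected. Since $U$ is open
and closed in this set, $Z=\overline U$.
\end{proof}

\subsection{Symplectic surgery near a fiber}

Let $\Gamma\subset U(2)$ be a finite group acting freely on $S^3$. A
\emph{$\Gamma$-shell} is a set $S=\{a<|z|<b\}/\Gamma\subset\C^2/\Gamma$,
where $0<a<b$, equipped with the form
$\omega_{\mathrm E}=\frac{\sqrt{-1}}2\partial\bar\partial|z|^2$.

\begin{proposition}\label{prop:shell}
Let $\omega$ be any K\"ahler form on $M$ and let $V\subset M$ be a tube.
If a $\Gamma$-shell embeds symplectically in $(V,\omega)$, then $\Gamma$
is trivial.
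\end{proposition}

\begin{proof}
Suppose $\Gamma\ne1$, and identify the shell $S$ with its image. Fix
$\rho\in(a,b)$ and put $L=\{|z|=\rho\}/\Gamma$. This is a rational
homology sphere. So, whenever an oriented four-manifold is cut in two
along $L$, Mayer--Vietoris shows that its rational $H_1$ and $H_2$ are the
direct sums of those of the pieces. The sum is orthogonal for the
intersection form.

\medskip\noindent\emph{Step 1: the domain bounded by $L$.}
Since $H_3(V;\Z)=0$, the hypersurface $L$ bounds a compact connected
domain $W\subset V$. Put $r=b_2(W)$. By \eqref{eq:tube} and the splitting,
$b_1(W)=0$. As $L$ is connected, duality gives
$b_3(W)=\dim H^1(W,L;\Q)=0$. The intersection form of $W$ is
nondegenerate, because $H_2(W;\Q)\cong H_2(W,L;\Q)$. It is therefore
negative definite by \eqref{eq:tube}, and
\begin{equation}\label{eq:W}
 \chi(W)=1+r,\qquad\sigma(W)=-r .
\end{equation}

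\medskip\noindent\emph{Step 2: inserting the resolution.}
Let $\widehat C\to\C^2/\Gamma$ be the minimal resolution, and let
$N=\{|z|\le\rho\}\subset\widehat C$. We use the classical description of
quotient singularities \cite[Chapter 4]{KM98}. The manifold $N$ retracts
onto a connected tree of smooth rational curves $E_1,\dots,E_\ell$, where
$\ell\ge1$, and their intersection matrix is negative definite. Thus
\begin{equation}\label{eq:N}
 \chi(N)=1+\ell,\qquad\sigma(N)=-\ell .
\end{equation}
The resolution is minimal and the singularity is log terminal. This means
that, with rational coefficients,
\begin{equation}\label{eq:discrepancy}
 k_\alpha:=K\cdot E_\alpha\ge0,\qquad
 K_N=-\sum_\alpha d_\alpha E_\alpha\quad\text{with all }d_\alpha<1 .
\end{equation}

There is a symplectic form $\widehat\omega$ on $\widehat C$ which tames
the complex structure and equals $\omega_{\mathrm E}$ on $\{|z|\ge a\}$.
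To see this, take a K\"ahler form on the quasi-projective surface
$\widehat C$. It is exact on $\{|z|>0\}$, since $H^2(L;\R)=0$. Cutting
off a primitive gives a closed form $\theta$ which is K\"ahler on
$\{|z|\le a/2\}$ and zero on $\{|z|\ge a\}$. Let $h$ be a smooth convex
function on $[0,\infty)$ which is constant near $0$ and has $h'=1$ on
$[a^2/4,\infty)$. For small $\delta>0$ we can take
\[
 \widehat\omega=\tfrac{\sqrt{-1}}2\partial\bar\partial\,h(|z|^2)
 +\delta\theta .
\]

The domain $W$ contains exactly one component of $S\setminus L$. If this
were the outer one, $\omega$ and $\widehat\omega$ would glue to a
symplectic form on the closed manifold $W\cup_LN$. This is impossible: the
class of a symplectic form has positive square, while $W$ and $N$ are
negative definite. So $W$ contains the inner component, and the two forms
glue to a symplectic form on the closed connected manifold
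\[
 Z=(M\setminus\inte W)\cup_LN .
\]
Choose a tame almost complex structure $J$ on $Z$ which agrees with the
given complex structures on the disjoint closed sets $N$ and
$M\setminus V$. The open subset $\widetilde V=(V\setminus\inte W)\cup_LN$
satisfies
\begin{equation}\label{eq:rank}
 b_2(\widetilde V)=b_2(V)-r+\ell\le\ell+2-r .
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound.}
On $M\setminus\inte W$, both $J$ and $J_M$ are tamed by $\omega$, so they
have the same first Chern class there. The orthogonal splittings of $Z$
and $M$ along $L$, and the negativity of $W$, give
\[
 K_Z^2-K_M^2=K_N^2-(K_M|_W)^2\ \ge\ K_N^2=-\sum_\alpha d_\alpha k_\alpha .
\]
On the other hand, $K^2=2\chi+3\sigma$ on both $Z$ and $M$. By
\eqref{eq:W} and \eqref{eq:N},
$K_Z^2-K_M^2=2(\ell-r)+3(r-\ell)=r-\ell$. Therefore
\begin{equation}\label{eq:lower}
 \sum_\alpha d_\alpha k_\alpha\ge\ell-r .
\end{equation}

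\medskip\noindent\emph{Step 4: an upper bound.}
Let $F$ be a regular fiber of $p$ outside $V$. Since
$\Sigma\setminus p(V)$ is connected, all the fibers of $p$ outside $V$ are
homologous to $F$ in $Z$, and so they are $J$-fibers. Positivity has the
following consequence.
\begin{itemize}
\item[$(*)$] If a curve $C$ with $F\cdot C=0$ meets a $J$-fiber, then $C$
is one of its components.
\end{itemize}
By Lemma \ref{lem:sweep}, some $J$-fiber $\sum_{j=1}^nm_jD_j$ passes
through a point of $E_1$. The curves $E_\alpha$ are disjoint from $F$ and
have connected union, so by $(*)$ they all occur among the $D_j$. In
particular $n\ge2$, since $E_1^2\ne0$. If a fiber of $p$ outside $V$ met
one of the $D_j$, then by $(*)$ it would contain all of them, including
$E_1\subset N$. This is absurd, so every $D_j$ lies in $\widetilde V$.

We now apply Lemma \ref{lem:count}. The $D_j$ are independent, so
$n\le\ell+2-r$ by \eqref{eq:rank}. Each of the $n-\ell$ components other
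than the $E_\alpha$ has $K\cdot D_j\ge-1$. Hence
\begin{equation}\label{eq:upper}
 \sum_\alpha k_\alpha\le(n-4)+(n-\ell)\le\ell-2r .
\end{equation}

Subtracting \eqref{eq:lower} from \eqref{eq:upper} gives
\[
 r+\sum_\alpha(1-d_\alpha)k_\alpha\le0 .
\]
By \eqref{eq:discrepancy}, $r=0$ and every $k_\alpha=0$. Now
\eqref{eq:lower} reads $0\ge\ell$, contradicting $\ell\ge1$.
\end{proof}

\section{The Type I estimate}

\begin{lemma}\label{lem:exact}
Let $(X,g,J)$ be a smooth complete connected K\"ahler surface with
$\Ric+\nabla^2f=\frac12g$. If its K\"ahler form $\omega=g(J\cdot,\cdot)$
is exact, then $X$ is isometric to Euclidean $\C^2$.
\end{lemma}

\begin{proof}
After adding a constant to $f$, we have the usual soliton identities
\[
 R+\Delta f=2,\qquad R+|\nabla f|^2=f,\qquad
 \Delta R-\langle\nabla f,\nabla R\rangle=R-2|\Ric|^2 .
\]
On any complete shrinker, $R\ge0$ \cite{Che09}. Moreover $f$ is comparable
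at infinity to the squared distance from a fixed point, and the volume of
balls grows at most polynomially \cite[Theorems 1.1 and 1.2]{CZ10}. So $f$
is proper, it attains its minimum at a point $o$, and $(1+f)e^{-f}$ is
integrable.

Let $v$ be a vector field with $|\dv v|+|vf|\le C(1+f)$. Apply the
divergence theorem to $\eta(f/k)e^{-f}v$, where $\eta\in C_c^\infty(\R)$
equals $1$ near $0$, and let $k\to\infty$. This gives
\begin{equation}\label{eq:parts}
 \int_X(\dv v-vf)\,e^{-f}dV=0 .
\end{equation}
Since $0\le R\le f$, we may take $v=\nabla f$. We find
$\int_X(2-f)e^{-f}dV=0$.

Exactness provides a second choice of $v$. As $\nabla^2f$ is
$J$-invariant, $\xi=J\nabla f$ is a Killing field, and
$\iota_\xi\omega=-df$. The flow of $\xi$ fixes $o$, so its closure is a
compact group of isometries preserving $\omega$. Averaging a primitive
over this group, we can write $\omega=d\alpha$ with
$\mathcal L_\xi\alpha=0$. Cartan's formula gives $d(\alpha(\xi))=df$, so
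$\alpha(\xi)=f-f(o)$. Define $v$ by $\iota_v\omega=\alpha$. Then
$\mathcal L_v\omega=\omega$, and
\[
 \dv v=2,\qquad vf=\omega(v,\xi)=\alpha(\xi)=f-f(o).
\]
Now \eqref{eq:parts} reads $\int_X(2-f+f(o))e^{-f}dV=0$.

Comparing the two integrals gives $f(o)=0$, and hence $R(o)=0$. By the
strong maximum principle $R\equiv0$, and then $\Ric\equiv0$. So
$\nabla^2f=\frac12g$, which characterizes Euclidean space among complete
manifolds.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 2.1 we may assume \eqref{eq:class}. Suppose that
\eqref{eq:typeI} fails. Then there are $x_i\in M$ and $t_i\to T$ with
$(T-t_i)|\Rm|(x_i,t_i)\to\infty$.

\medskip\noindent\emph{Choice of the scale.}
Write $\NN_i=\NN_{x_i,t_i}$ and $a_i=2\varepsilon^{-2}/|\Rm|(x_i,t_i)$.
Then $(T-t_i)/a_i\to\infty$. For large $i$, \eqref{eq:entropy} and
\eqref{eq:epsreg} give $-Y\le\NN_i\le-\varepsilon$ on $[a_i,T-t_i]$.
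Choose integers $n_i\to\infty$ with $n_i^{2n_i}a_i\le T-t_i$. The
monotone function $\NN_i$ varies by at most $Y/n_i$ on one of the
intervals
\[
 [\,n_i^{2j}a_i,\ n_i^{2j+2}a_i\,],\qquad 0\le j<n_i .
\]
Write this interval as $[s_i/n_i,\,n_is_i]$. Along a subsequence,
$\NN_i(\lambda s_i)$ converges for every $\lambda>0$ to one constant
$\NN_\infty\le-\varepsilon$, and
\begin{equation}\label{eq:scale}
 (T-t_i)/s_i\ge n_i\to\infty .
\end{equation}

Let $X$ and $\psi_i$ be given by Theorem \ref{thm:bamler}, and let
$\omega_X$ be the K\"ahler form of $X$. The K\"ahler forms
$\omega_i=2s_i^{-1}\omega(t_i-s_i)$ satisfy $\psi_i^*\omega_i\to\omega_X$
in $C^\infty_{\mathrm{loc}}(X_{\reg})$. Let $\Omega$ be a compact subset
of the connected manifold $X_{\reg}$. Then $\psi_i(\Omega)$ has diameter
$O(\sqrt{s_i})$ in $(M,g(t_i-s_i))$. By \eqref{eq:schwarz}, the diameter
of $p(\psi_i(\Omega))$ tends to zero. Hence
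\begin{equation}\label{eq:local}
 \psi_i(\Omega)\ \text{is contained in a tube for all large }i .
\end{equation}

\medskip\noindent\emph{The limit is smooth.}
Suppose that $X$ has a singular point, with group $\Gamma\ne1$. By the
equivariant Darboux theorem, $(X_{\reg},\omega_X)$ contains a closed
$\Gamma$-shell $\Omega\cong[a,b]\times S^3/\Gamma$. Since
$H^2(\Omega;\R)=0$, we can write $\psi_i^*\omega_i-\omega_X=d\gamma_i$ on
$\Omega$, with $\gamma_i\to0$ smoothly. Following Moser, define vector
fields $v_{i,u}$, for $0\le u\le1$ and large $i$, by
\[
 \iota_{v_{i,u}}(\omega_X+u\,d\gamma_i)=-\gamma_i .
\]
They tend to zero. So on a fixed shell $S$ with closure in $\inte\Omega$,
their flow exists up to $u=1$ once $i$ is large. The time-one map
$\phi_i:S\to\Omega$ satisfies $\phi_i^*\psi_i^*\omega_i=\omega_X$. By
\eqref{eq:local}, $\psi_i\circ\phi_i$ embeds $S$ symplectically in a tube
of $(M,\omega_i)$. This contradicts Proposition \ref{prop:shell}.

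\medskip\noindent\emph{The limit is exact.}
Let $\zeta$ be a smooth integral $2$-cycle in $X=X_{\reg}$. The form
$p^*\omega_\Sigma$ is exact on each tube. So for large $i$,
\eqref{eq:local} and \eqref{eq:class} give
\[
 \int_\zeta\psi_i^*\omega_i
 =4\pi\,\frac{T-t_i+s_i}{s_i}\,
 \bigl\langle c_1(M),(\psi_i)_*\zeta\bigr\rangle .
\]
The left side converges to $\int_\zeta\omega_X$. On the right, the pairing
is an integer, and its coefficient tends to infinity by \eqref{eq:scale}.
So the pairing vanishes for large $i$, and $\int_\zeta\omega_X=0$. By de
Rham's theorem, $\omega_X$ is exact.

Lemma \ref{lem:exact} now shows that $X$ is Euclidean, contrary to
Theorem \ref{thm:bamler}(a). This proves \eqref{eq:typeI}.
\end{proof}

\end{document}
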